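\documentclass[12pt]{article}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{Flavour-blind neutral currents as a probe of intrinsic charm\\
in $\gamma(Z)$ plus heavy jet production at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ratios $\sigma(V+c)/\sigma(V+b)$, with $V=\gamma,Z$, are used to search for intrinsic charm (IC).
They cancel common factors, but not additive backgrounds such as boson emission from light quarks
accompanied by gluon splitting. We construct observables in which these backgrounds cancel to all orders
in $\alpha_s$. At dilepton masses of $78.4$ and $113.0$~GeV, the difference of the $c$-jet and $b$-jet
cross sections consists of just two terms. One is linear in the non-singlet density $c-b$. The other is
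an interference between currents of different flavours, which starts at ${\cal O}(\alpha_s^2)$. The
mixture $\sigma(Z+Q)+\kappa\,\sigma(\gamma+Q)$, with $\kappa=\cos2\theta_W/(2\cos^2\theta_W)$, has the
same property, up to a $Z$-mass effect that an explicit weight removes at Born level. It leads to a ratio
of differences that measures the charm-to-beauty luminosity ratio and is unchanged by any flavour-blind
background. We give the real-emission interference in closed form at large $p_T$, and prove that no
combination of the four cross sections with constant coefficients cancels more.
\end{abstract}

\noindent PACS numbers: 12.15.Ji, 12.38.Bx, 13.85.Qk

\section{Introduction}

Whether the proton contains the $|uudc\bar c\rangle$ state proposed by Brodsky, Hoyer, Peterson and Sakai
(BHPS)~\cite{BHPS} is still unsettled. The NNPDF collaboration reports evidence at about three standard
deviations~\cite{NNPDF}, while the CTEQ-TEA group finds the data inconclusive~\cite{CT}.

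Lipatov, Lykasov, Stepanenko and Bednyakov~\cite{LLSB} proposed to determine the IC probability $w$ from
the forward ratios $R_V=\sigma(V+c)/\sigma(V+b)$, which were nearly independent of the QCD scales in their
calculation. A later study~\cite{double} found that parton showers reduce the IC effect in $R_Z$ from a
factor of about two to 10--20\%, and introduced a forward-to-central double ratio. The ratio
$\sigma(Z+c)/\sigma(Z+{\rm jet})$~\cite{BIW} has been measured by LHCb~\cite{LHCb} and calculated at
next-to-next-to-leading order (NNLO)~\cite{Gauld}. The NNLO corrections to it are 10--20\%, and multiple
parton interactions contaminate the measurement~\cite{Gauld}.

All these observables contain heavy jets that do not originate from a heavy quark of the proton. Examples
are $q\bar q\to VQ\bar Q$, $qg\to VqQ\bar Q$ and $gg\to VQ\bar Q$, where $q$ is a light quark and $Q=c,b$.
Such terms are additive, so a ratio does not remove them. Nor does a plain difference: subtracting
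$\sigma(V+b)$ from $\sigma(V+c)$ removes emission from light quarks, but leaves emission from the produced
pair, because $c$ and $b$ couple differently to $V$.

Here we remove both at once by making the neutral current couple equally to the two flavours. The
cancellation then follows from a symmetry, and holds at every order and for arbitrary parton densities.
Heavy jets in pure QCD, where the couplings are equal from the start, were studied as an IC probe
in~\cite{BSZ}, and their charm-to-beauty ratio in~\cite{GHP}. The flavour dependence of the $Z/\gamma$
ratio is discussed in~\cite{Ask}. To our knowledge the construction below is new. All results are analytic.

Section~2 recalls the properties of $c-b$. Section~3 derives an all-order identity for the difference of
cross sections. Section~4 gives the observables, the terms that survive and the uniqueness proof.
Section~5 concludes.

\section{The charm--beauty difference as a function of $w$}

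Let $D=c-b$ and $\bar D=\bar c-\bar b$ in the five-flavour $\overline{\rm MS}$ scheme. The gluon and
pure-singlet evolution kernels do not depend on flavour, so at every order
\begin{equation}
\frac{\partial (D\pm\bar D)}{\partial\ln\mu^2}=P^{\pm}_{\rm NS}\otimes(D\pm\bar D).
\end{equation}
This standard fact is the exact counterpart of the approximate non-singlet evolution of the intrinsic
component~\cite{Lyonnet}. It means that heavy quarks generated above the beauty threshold do not
contribute to $D$.

The BHPS density, normalized to $w$, is
\begin{equation}
c_{\rm int}(x)=600\,w\,x^2\left[(1-x)(1+10x+x^2)+6x(1+x)\ln x\right].
\end{equation}
Impose it at $\mu=m_c$ and neglect intrinsic beauty. Solving the leading-order evolution equations for the
moments $D(N)=\int_0^1dx\,x^{N-1}D(x)$ gives, for $\mu>m_b$,
\begin{equation}
D(N,\mu)=\frac{7200\,w\,E_N(\mu,m_c)}{(N+2)(N+3)^2(N+4)^2(N+5)}
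+\int_{m_c^2}^{m_b^2}\frac{d\nu^2}{\nu^2}\,\frac{\alpha_s(\nu)}{2\pi}\,
E_N(\mu,\nu)\,P_{qg}(N)\,g(N,\nu),
\label{DN}
\end{equation}
where $E_N$ is the non-singlet evolution factor. The radiative term is thus confined to scales between
the two quark masses, however large $p_T$ is.

\section{Theoretical approach to $\gamma(Z)+Q$ production}

We consider unpolarized $pp$ collisions at lowest order in the electroweak couplings. Events in the sample
$Q$ carry a weight $F_Q$, which includes all cuts and satisfies three conditions.
\begin{enumerate}
\item[(i)] $F_b$ is obtained from $F_c$ by exchanging the labels $c$ and $b$ everywhere, including in the
jet algorithm. Quark and antiquark jets are counted alike.
\item[(ii)] $F_Q$ is invariant under reflection in a plane containing the beams, and under exchange of
the two lepton momenta. Any weight can be symmetrized in this way.
\item[(iii)] $F_Q$ is infrared and collinear safe for massless quarks. Suitable flavour algorithms are
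given in~\cite{BSZ,flav}. Photons are isolated with a smooth cone.
\end{enumerate}

With $V_f^\mu=\bar f\gamma^\mu f$, define the currents
\begin{equation}
B=\sum_fV_f,\qquad T=V_u-V_d-V_s+V_t,\qquad H=V_c-V_b ,
\end{equation}
and let $T_5$ and $H_5$ be the axial analogues of $T$ and $H$. Each axial current is separately free of
the QCD anomaly. In units of $e$, any Standard Model neutral current has the form
\begin{equation}
J=v_0B+v_1(T+H)-a\,(T_5+H_5).
\label{J}
\end{equation}
Writing $s_W=\sin\theta_W$ and $c_W=\cos\theta_W$, the couplings $(v_0,v_1,a)$ are
\begin{equation}
\gamma:\ \left(\tfrac16,\ \tfrac12,\ 0\right),\qquad
Z:\ \frac{1}{2s_Wc_W}\left(-\tfrac13s_W^2,\ \tfrac12-s_W^2,\ \tfrac12\right).
\label{coup}
\end{equation}
For an off-shell lepton pair they are complex.

Let $\sigma_Q[X,Y]=\sigma_Q[Y,X]^*$ be the weighted cross section with the current $X$ in the amplitude
and $Y$ in its conjugate. Put $\delta[X,Y]=\sigma_c[X,Y]-\sigma_b[X,Y]$. By (ii), only the symmetric,
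parity-even part of the lepton tensor contributes. Products of a vector and an axial current are then odd
under the reflection and integrate to zero. Inserting (\ref{J}) into
$\delta_V\equiv\sigma(V+c)-\sigma(V+b)$ gives
\begin{equation}
\delta_V={\cal N}+2\,\re(v_0v_1^*)\,{\cal S}+{\cal I},
\label{master}
\end{equation}
where
\begin{align}
{\cal N}&=|v_0|^2\delta[B,B]+2\,\re\!\big(v_0v_1^*\,\delta[B,T]\big)
+|v_1|^2\big(\delta[T,T]+\delta[H,H]\big)\nonumber\\
&\quad+|a|^2\big(\delta[T_5,T_5]+\delta[H_5,H_5]\big),\\
{\cal S}&=\re\delta[B,H],\\
{\cal I}&=2|v_1|^2\,\re\delta[T,H]+2|a|^2\,\re\delta[T_5,H_5]-2\,\im(v_0v_1^*)\,\im\delta[B,H].
\label{I}
\end{align}

The central result is the following. \emph{In five-flavour collinear factorization, at leading power and
at every order in $\alpha_s$, each term of ${\cal N}$ contains exactly one factor $D$ or $\bar D$. The
term ${\cal I}$ contains only products of currents of different flavours, and starts at
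${\cal O}(\alpha_s^2)$.}

To prove it, let $\Pi$ exchange $c$ and $b$. It multiplies a current $X$ by a sign $\eta_X$, which is $+1$
for $B,T,T_5$ and $-1$ for $H,H_5$. The partonic cross sections are computed with massless $c$ and $b$, so
the Lagrangian and the $\overline{\rm MS}$ subtractions are invariant under $\Pi$. By (i), the partonic
cross sections for incoming partons $i,j$ obey
\begin{equation}
\hat\sigma^{\,b}_{ij}[X,Y]=\eta_X\eta_Y\,\hat\sigma^{\,c}_{\Pi i,\Pi j}[X,Y]
\label{sym}
\end{equation}
at each order. Split the vector of parton densities as $f=f_++f_-$, with $\Pi f_\pm=\pm f_\pm$. The only
non-zero components of $f_-$ are $\pm D/2$ and $\pm\bar D/2$. The hadronic cross section is a bilinear
form $\sigma_c(f,f')$ in the densities of the two beams, and (\ref{sym}) gives
$\sigma_b(f,f)=\eta_X\eta_Y\,\sigma_c(f_+-f_-,f_+-f_-)$. Therefore
\begin{equation}
\delta[X,Y]=
\begin{cases}
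2\sigma_c(f_+,f_-)+2\sigma_c(f_-,f_+), & \eta_X\eta_Y=+1,\\
2\sigma_c(f_+,f_+)+2\sigma_c(f_-,f_-), & \eta_X\eta_Y=-1.
\end{cases}
\label{bilinear}
\end{equation}
Every product in ${\cal N}$ has $\eta_X\eta_Y=+1$, which proves the first assertion.

In ${\cal I}$, the currents $T,T_5$ share no flavour with $H,H_5$. The same-flavour parts of
$\delta[B,H]$ are real, so they drop out of the last term of (\ref{I}). Finally, the only process with a
heavy jet at ${\cal O}(\alpha_s)$ is $Qg\to VQ$, which involves one flavour. This proves the second
assertion.

Part of the statement needs no factorization. For $m_c=m_b$, with heavy hadrons treated as stable, $\Pi$
is an exact symmetry of QCD that leaves the proton invariant. Then ${\cal N}=0$, including hadronization
and multiple parton interactions. Any such effect can enter ${\cal N}$ only through $m_b\neq m_c$.

All same-flavour emission that is not proportional to $D$ or $\bar D$ therefore sits in the single term
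${\cal S}$. We call a probe \emph{flavour-blind} if the coefficient of ${\cal S}$ vanishes.

\section{Results and discussion}

We use $s_W^2=0.23122$, $M_Z=91.1876$~GeV and $\Gamma_Z=2.4952$~GeV.

\paragraph{Two flavour-blind dilepton masses.}
For a lepton pair of mass $M$, let
\begin{equation}
\chi=\frac{1}{4s_W^2c_W^2}\,\frac{M^2}{M^2-M_Z^2+iM_Z\Gamma_Z},\qquad v_\ell=2s_W^2-\tfrac12 .
\end{equation}
The two lepton chiralities have $Z$ couplings $g_\ell=v_\ell\mp\frac12$. Adding photon and $Z$ exchange,
\begin{equation}
v_0=\tfrac16\left(1+2s_W^2\chi g_\ell\right),\qquad
v_1=\tfrac12\left(1-(1-2s_W^2)\chi g_\ell\right),\qquad a=-\tfrac12\chi g_\ell .
\end{equation}
The symmetric lepton tensor is the same for both chiralities, so we average over them:
\begin{equation}
12\,\langle\re(v_0v_1^*)\rangle
=1+2v_\ell^2\,\re\chi-2s_W^2(1-2s_W^2)\left(v_\ell^2+\tfrac14\right)|\chi|^2 .
\end{equation}
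With $y=M^2/M_Z^2$, this vanishes when $0.88035\,y^2-2.00397\,y+1.00075=0$. Hence
\begin{equation}
\boxed{\ \delta_{\ell\ell}={\cal N}+{\cal I}\quad\text{at}\quad M=78.4~\text{GeV and}~113.0~\text{GeV}\ }
\label{masses}
\end{equation}
to all orders in $\alpha_s$, for any cuts obeying (i)--(iii). The two masses do not depend on the parton
densities, the collision energy or the QCD scales. If ${\cal S}$ is smooth in $M$, a window of half-width
$\epsilon$ centred on either mass leaves an ${\cal S}$ term of relative order $\epsilon^2$.

\paragraph{A flavour-blind mixture of $Z$ and photon events.}
The rates off the peak are low, so we also give a version that uses the four cross sections
of~\cite{LLSB}. By (\ref{coup}), the coefficient $2v_0v_1$ equals $1/6$ for the photon and $-\kappa/6$ for
the $Z$, where
\begin{equation}
\kappa=\frac{\cos2\theta_W}{2\cos^2\theta_W}=0.350 .
\end{equation}
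Take the on-shell $Z$ cross section, corrected for the branching fraction and lepton acceptance.
Equation~(\ref{master}) gives the all-order identity
\begin{equation}
\boxed{\ \Delta\equiv\delta_Z+\kappa\,\delta_\gamma
=({\cal N}_Z+\kappa{\cal N}_\gamma)+({\cal I}_Z+\kappa{\cal I}_\gamma)
+\frac{\kappa}{6}\,({\cal S}_\gamma-{\cal S}_Z).\ }
\label{Delta}
\end{equation}
The last term is the difference of one quantity, free of quark couplings, between the two samples.

We now choose weights that cancel this term at Born level. Let $\hat s$ and $Y$ be the squared mass and
the rapidity of the boson plus leading heavy jet, and let $z=\tanh(Y-y_{\rm jet})$. At Born level
$x_{1,2}=\sqrt{\hat s/s}\,e^{\pm Y}$, and $z$ is the cosine of the boson's centre-of-mass angle. The
Compton cross section~\cite{ESW} is
\[
\frac{d\hat\sigma}{d\hat t}=\frac{\pi\alpha\alpha_sg_Q^2}{3\hat s^2}\,
\frac{\hat s^2+\hat t^2+2M_V^2\hat u}{-\hat s\hat t},
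\]
where $g_Q^2=(v_0\pm v_1)^2+a^2$, with the upper sign for charm. For a heavy quark from the first beam,
$\hat t=-\hat s(1-r)(1-z)/2$ with $r=M_V^2/\hat s$. Thus
$d\hat\sigma/dz=\pi\alpha\alpha_sg_Q^2\,h_r(z)/(6\hat s)$, where
\begin{equation}
h_r(z)=\frac{2\,[r^2+(1-r)^2]}{1-z}+2r(1-r)+\tfrac12(1-r)^2(1-z).
\end{equation}
For the second beam, $z\to-z$.

Select $Z$ events with any weight $\phi(\hat s,Y,z)$ that is even in $z$ and supported at $\hat s>M_Z^2$
and $|z|\le z_{\max}<1$. Large $|Y|$ selects the IC region. Further cuts that are inactive at Born level
may be added, such as $p_T^V>p_T^{\rm jet}/2$. Give photon events the weight $\omega\phi$, with
$r=M_Z^2/\hat s$ and
\begin{equation}
\omega=\frac{h_r(z)+h_r(-z)}{h_0(z)+h_0(-z)}
=\frac{4\,[r^2+(1-r)^2]+(1-r)(1+3r)(1-z^2)}{5-z^2}.
\label{omega}
\end{equation}
Then $\int dz\,\omega\phi\,h_0(\pm z)=\int dz\,\phi\,h_r(\pm z)$ at each $(x_1,x_2)$. With a common scale
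$\mu(\hat s)$, the difference ${\cal S}_\gamma-{\cal S}_Z$ therefore vanishes at ${\cal O}(\alpha_s)$ for
arbitrary densities.

\paragraph{The improved ratio.}
Define the weighted charm luminosity
\begin{equation}
{\cal C}=\int dx_1dx_2\,\frac{\pi\alpha\alpha_s}{6\hat s}
\left[(c+\bar c)(x_1)\,g(x_2)+(1\leftrightarrow2)\right]\int dz\,\phi\,h_r(z),
\end{equation}
and let ${\cal B}$ be the same integral for beauty. The squared $Z$ couplings of up-type and down-type
quarks are $g_u^2=0.4033$ and $g_d^2=0.5198$, and $\kappa=3(g_d^2-g_u^2)$. At Born level
\begin{equation}
\delta_\gamma=\tfrac19(4\,{\cal C}-{\cal B}),\qquad
\delta_Z=g_u^2\,{\cal C}-g_d^2\,{\cal B},\qquad
\Delta=G\,({\cal C}-{\cal B}),
\label{born}
\end{equation}
where $G=(4g_d^2-g_u^2)/3=0.559$. Solving for ${\cal C}/{\cal B}$ suggests replacing $R_\gamma$ and $R_Z$ by
\begin{equation}
\boxed{\ \rho=\frac{9g_d^2\,\delta_\gamma-\delta_Z}{9g_u^2\,\delta_\gamma-4\,\delta_Z}
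=1+\frac{3\Delta}{9g_u^2\,\delta_\gamma-4\,\delta_Z}.\ }
\label{rho}
\end{equation}
At Born level $\rho={\cal C}/{\cal B}$. By (\ref{DN}), it is then linear in $w$ for given gluon and beauty
densities. At higher orders $\rho-1$ is proportional to (\ref{Delta}).

Like $R_V$, the ratio $\rho$ is unchanged by a common rescaling. It is also unchanged when arbitrary terms
$L_\gamma$ and $L_Z$ are added equally to the charm and beauty samples. By (\ref{bilinear}), this covers
emission from light quarks in every channel initiated by light partons, at every order.

The earlier ratios lack this second property. Suppose that such a term forms fractions $\xi_c$ and $\xi_b$
of the two samples. Then
\begin{equation}
\frac{\partial\ln R_V}{\partial\ln L_V}=\xi_c-\xi_b,\qquad
\frac{\partial\ln R_V}{\partial\ln{\cal C}}=1-\xi_c ,
\end{equation}
so it shifts the baseline and dilutes the IC signal. The double ratio of~\cite{double} is affected in the
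same way in each rapidity bin. For $\rho$ the two derivatives are $0$ and $1$.

The price is a dependence on the relative normalization of the $Z$ and photon samples. From (\ref{born})
and (\ref{rho}),
\begin{equation}
\frac{\partial\ln\rho}{\partial\ln\delta_Z}=\frac{(g_u^2\rho-g_d^2)(4\rho-1)}{3G\rho}.
\end{equation}
This equals $-0.21$, $0$, $0.17$ and $0.60$ at $\rho=1$, $1.29$, $1.5$ and $2$.

\paragraph{The surviving interference.}
At ${\cal O}(\alpha_s^2)$ the term ${\cal I}$ has a virtual and a real part. Its last term in (\ref{I}) is
absent at this order, because tree-level vector traces are real and the vector triangle vanishes by
Furry's theorem.

The virtual part is the known finite axial triangle in $Qg\to ZQ$~\cite{triangle}. It has Born kinematics
and multiplies the same luminosity $(c+\bar c+b+\bar b)\,g$ as ${\cal S}$. An ${\cal O}(\alpha_s)$ shift of
$\omega$ therefore cancels it in $\Delta$.

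The real part comes from $q(p_1)\bar q(p_2)\to Q(p_3)\bar Q(p_4)V(k)$ and its crossing $qQ\to VqQ$. We
evaluate it in the large-$p_T$ limit $k^2\to0$. Put $s_{ij}=2p_i\cdot p_j$ and
\begin{equation}
j_q=\frac{p_2}{p_2\cdot k}-\frac{p_1}{p_1\cdot k},\quad
j_Q=\frac{p_3}{p_3\cdot k}-\frac{p_4}{p_4\cdot k},\quad
X_+=s_{14}^2+s_{23}^2,\quad X_-=s_{13}^2+s_{24}^2 .
\end{equation}
We use the helicity amplitudes for $e^+e^-\to\mu^+\mu^-\gamma$~\cite{Berends}, with a colour factor of 2.
For quark chiralities $h,h'$ and couplings $g^h=v\pm a$, the squared amplitude summed over colours and
boson helicities is
\begin{equation}
|{\cal M}_{hh'}|^2=-\frac{4e^2g_s^4}{s_{12}s_{34}}\,X_{hh'}\,\big(g_q^hj_q+g_Q^{h'}j_Q\big)^2 .
\end{equation}
Here $X_{hh'}=X_+$ for equal chiralities and $X_-$ otherwise. Summing over $h,h'$, the light-quark emission
term and the interference are
\begin{align}
W_L&=-\frac{8e^2g_s^4\,g_q^2}{s_{12}s_{34}}\,j_q^2\,(X_++X_-),\qquad g_q^2=v_q^2+a_q^2,\\
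W_I&=-\frac{16e^2g_s^4}{s_{12}s_{34}}\,j_q\cdot j_Q
\left[v_qv_Q(X_++X_-)+a_qa_Q(X_+-X_-)\right].
\label{WI}
\end{align}

The vector part of $W_I$ is odd under $Q\leftrightarrow\bar Q$. It cancels in the annihilation channel by
(i), and multiplies $(q-\bar q)(Q-\bar Q)$ in the crossed channel. For symmetric heavy seas only the axial
part remains, with opposite signs for up-type and down-type light quarks.

Equation (\ref{WI}) has no collinear logarithm. Each current $j$ vanishes linearly in the angle when its
two quarks become collinear. Also $j_q\cdot k=j_Q\cdot k=0$, so emission collinear to a quark gives only
an integrable inverse angle. In contrast, the cancelled term $W_L$ has the gluon-splitting pole
$1/s_{34}$.

To compare the two, average over the full solid angle of the direction $\mathbf n$ of $p_3$ in the
$Q\bar Q$ rest frame. Take $\mathbf k$ along the third axis, and write
$\mathbf P=\mathbf p_{1\perp}=-\mathbf p_{2\perp}$ and $k_i=p_i\cdot k$. Then
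\begin{gather*}
\mathbf j_{q\perp}=-\frac{k_1+k_2}{k_1k_2}\,\mathbf P,\qquad
\mathbf j_{Q\perp}=\frac{2\,\mathbf n_\perp}{k^0\,\mathbf n_\perp^2},\qquad
-j_q\cdot j_Q=\mathbf j_{q\perp}\cdot\mathbf j_{Q\perp},\\
X_+-X_-=4s_{34}\,(E_1\mathbf p_1-E_2\mathbf p_2)\cdot\mathbf n,\qquad
\mathbf P^2=\frac{s_{12}k_1k_2}{(k_1+k_2)^2},\\
k_1+k_2=\frac{s_{12}-s_{34}}{2},\qquad
\frac{E_1+E_2}{k^0}=\frac{s_{12}+s_{34}}{s_{12}-s_{34}} .
\end{gather*}
Using $\langle(\mathbf P\cdot\mathbf n_\perp)^2/\mathbf n_\perp^2\rangle=\mathbf P^2/2$ and
$\langle n_in_j\rangle=\delta_{ij}/3$, we obtain
\begin{align}
\langle W_I\rangle&=-128\,e^2g_s^4\,a_qa_Q\,\frac{s_{12}+s_{34}}{(s_{12}-s_{34})^2},\label{avg}\\
\langle W_L\rangle&=\frac{16}{3}\,e^2g_s^4\,g_q^2\,
\frac{(s_{12}-2k_1)^2+(s_{12}-2k_2)^2}{s_{34}\,k_1k_2}.
\end{align}
At fixed $k_1+k_2$ the second expression is smallest at $k_1=k_2$. Hence, for every boson direction,
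\begin{equation}
\frac{|\langle W_I\rangle|}{\langle W_L\rangle}\le
\frac{3\,|a_qa_Q|}{g_q^2}\,\frac{s_{34}}{s_{12}+s_{34}} .
\end{equation}
The interference is thus suppressed by $s_{34}/s_{12}$ in the region where gluon splitting is enhanced.
The bound does not make it small when $s_{34}\sim s_{12}$. The same interference is already present in
$R_Z$.

\paragraph{Uniqueness.}
Consider $\sum_Q\left[A_Q\,\sigma(\gamma+Q)+C_Q\,\sigma(Z+Q)\right]$ with constant coefficients, in the
limit $M_Z^2/\hat s\to0$. Suppose that its same-flavour emission terms cancel for all weights and all
densities with $D=\bar D=0$.

Take first densities containing only $q$ and $\bar q$. The combined squared matrix element must vanish on
an open region of three-body phase space. Being rational, it vanishes identically. Only $W_L$ has a
$1/s_{34}$ pole, so
\[
(A_c+A_b)\,e_q^2+(C_c+C_b)\,g_q^2=0\qquad(q=u,d),
\]
where $g_q$ is the $Z$ coupling. The determinant of this system is $(4g_d^2-g_u^2)/9\neq0$. Hence
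$A_b=-A_c$ and $C_b=-C_c$. The Born terms (\ref{born}) with ${\cal C}={\cal B}$ then require
$A_c=\kappa C_c$.

The combination is therefore a multiple of $\Delta$. Since $a_c=-a_b\neq0$, the interference (\ref{avg})
survives in every non-zero multiple. So $\Delta$ is the only such combination that cancels all
same-flavour backgrounds, and none cancels the interference as well.

\paragraph{Limitations.}
\begin{itemize}
\item The condition $\rho>1$ does not by itself signal IC. The radiative term in (\ref{DN}) must be
calculated, and it depends on $m_c$, $m_b$ and the gluon density. Beyond Born level, $D$ also enters
through scattering on light quarks.
\item The term ${\cal S}_\gamma-{\cal S}_Z$ is non-zero from ${\cal O}(\alpha_s^2)$ on. It is expected to
decrease with $M_Z^2/\hat s$ when the two bosons are isolated alike (compare~\cite{Lindert}), but we have
not bounded it. It is absent from (\ref{masses}).
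\item Existing measurements tag any heavy hadron and give beauty priority over charm~\cite{ATLAS}. This
violates (i) and (iii), and leaves gluon-splitting terms that depend on $m_b/m_c$. The data would have to
be unfolded to a symmetric, infrared-safe definition.
\item Power corrections in $m_b/p_T$ and electroweak corrections are not included, and top-quark decays
must be subtracted. Differences also amplify errors in the tagging efficiencies. We make no estimate of
the precision attainable on $w$.
\end{itemize}

\section{Conclusion}

Ratios of $V+c$ to $V+b$ cross sections leave gluon splitting and light-quark emission to be calculated.
We have shown that these contributions can instead be cancelled by the $c\leftrightarrow b$ symmetry, at
all orders in $\alpha_s$ and for arbitrary parton densities. At dilepton masses of $78.4$ and $113.0$~GeV
the charm-minus-beauty cross section is linear in $c-b$, apart from an interference between different
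flavours that starts at ${\cal O}(\alpha_s^2)$. The combination $\delta_Z+0.350\,\delta_\gamma$ achieves the
same with on-shell bosons, up to a mass effect that vanishes at Born level. It is the only combination of
the four cross sections with constant coefficients that does so. The associated ratio $\rho$ keeps the
cancellation of common factors that motivated $R_\gamma$ and $R_Z$, and it is neither shifted nor diluted
by flavour-blind backgrounds.

\end{document}
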